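# Charge transport in the correlated exponential energy landscape in two and more dimensions: transition temperature and dispersion parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drift and diffusion of a carrier in a spatially correlated landscape with an exponential density of states (DOS) is considered in dimension $d\ge2$ at any nonzero field. In one dimension, negative correlation is known to raise the temperature of the transition to dispersive transport. We prove that this shift is absent for $d\ge2$: the transition occurs at $kT=U_-$, where $U_-$ is the decay energy of the lower tail of the DOS. The proof covers a wide class of correlation functions, including nonpositive ones and ones with power law tails. Below the transition, the transit time through a layer of thickness $L$ is $L^{1/\alpha+o(1)}$, and we obtain an exact variational formula for $\alpha$. The traditional relation $\alpha=kT/U_-$ fails precisely when the DOS also has an upper exponential tail and a region of negative correlation encloses the origin. In that case $\alpha$ is larger, so the transport is less dispersive.

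## I. Introduction

Hopping transport in an amorphous semiconductor depends both on the distribution of the random energies and on their arrangement in space [1]. In the continuous model the carrier density obeys

$$
\frac{\partial n}{\partial t}=\nabla\cdot\left[\nabla n+(\nabla V-\gamma e_1)\,n\right],\qquad V=U/kT. \tag{1}
$$

Here $U(x)$ is the random energy, $e_1$ is the direction of the applied field, $\gamma>0$ is proportional to its strength, and the bare diffusivity is set to 1.

If the lower tail of the DOS decays as $\exp(U/U_-)$, the equilibrium density of occupied states cannot be normalized below $T_b=U_-/k$. The usual theory of dispersive transport then gives a transit time $\tau_L\sim L^{1/\alpha}$ with $\alpha=T/T_b$ [2].

Spatial correlation was introduced into the one-dimensional problem by Novikov [3,4]. In Ref. [4] the energy is a monotone function of a Gaussian field whose correlation function has the minimum $c_{\min}\le0$, and the DOS may have an upper tail $\exp(-U/U_+)$. The average velocity was found to vanish below the temperature

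$$
kT_c^{\rm 1D}=\tfrac12\left[U_++U_-+\sqrt{(U_+-U_-)^2+4c_{\min}^2U_+U_-}\,\right], \tag{2}
$$

which exceeds $kT_b$ if $c_{\min}<0$ and $U_+>0$. That paper conjectured that the shift is strictly one-dimensional. It also suggested that negative correlation may change $\alpha$, but did not calculate it.

Other work on negative correlation concerns mean escape times in one-dimensional Gaussian landscapes [5]. For $d\ge2$, the closest rigorous results are those of Fribergh and of Fribergh and Kious [6] for a biased walk among *independent* conductances. There the velocity is nonzero exactly when the mean conductance is finite, and the tail of a single conductance gives the dispersive exponent. Barriers play no role, whereas in one dimension they do [7]. Diffusion in a smooth *bounded* potential with a finite range of dependence is known to have nonzero velocity [8]. These results do not cover the landscape of Ref. [4], where wells and barriers are unbounded and a deep well tends to create a high barrier around itself.

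In this paper we treat that landscape for all $d\ge2$. We prove that $T_c=T_b$ and determine $\alpha$ for all $T\le T_b$. The results are Eqs. (26) and (27), with $\alpha$ given by Eq. (7). The physical reason is that a carrier can go around a barrier when $d\ge2$. The barrier around a well then lowers the capture rate and the release rate by the same factor. It drops out of the mean delay, but it changes the distribution of delays.

## II. Generation of the landscape and the shape of deep traps

Let $X(x)$ be a stationary Gaussian field on $\mathbb R^d$ with zero mean and correlation function $c(x)$, $c(0)=1$. Following Ref. [4] we put $V=f(X)$, where $f$ is continuous and nondecreasing, and

$$
f(s)=\tfrac12F(s)+o(s^2)\quad(|s|\to\infty),\qquad
F(s)=\begin{cases}\varkappa_+s^2,&s\ge0,\\-\varkappa_-s^2,&s\le0.\end{cases} \tag{3}
$$

Here $\varkappa_\pm=U_\pm/kT$, $U_->0$ and $U_+\ge0$. This includes the one-sided ($U_+=0$), symmetric and asymmetric exponential DOS.

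We assume that, for some $\nu>0$,

$$
1-c(x)\le C|x|^\nu,\qquad c=\sum_{j\ge0}c_j,\qquad c_j(0)\le C2^{-\nu j}, \tag{4}
$$

where each $c_j$ is continuous, positive definite and zero for $|x|\ge2^j$. Such finite range decompositions are a known tool for Gaussian fields [9]. Neither isotropy nor positivity of $c$ is required.

Every Hölder continuous correlation function of finite range satisfies Eq. (4). For other examples, let $\chi\ge0$ be a smooth isotropic correlation function supported in the unit ball. The function $n\int_1^\infty\chi(x/t)t^{-n-1}dt$ is proportional to $|x|^{-n}$ for $|x|\ge1$, and splitting the integral at $t=2^j$ gives Eq. (4) for any $n>0$. Thus dipolar and quadrupolar tails are allowed.

The nonpositive bi-exponential function used in Ref. [4],
$$c(x)=A_0e^{-|x|/a}-(A_0-1)e^{-|x|/l},\qquad l>a,$$
is allowed for $1<A_0<[1-(a/l)^d]^{-1}$. Its Fourier transform $\hat c$ is then comparable to $(1+|\mathbf k|)^{-d-1}$, and $|\nabla\hat c|\le C\hat c$. Hence the transform of $c(x)\chi(x/2^j)$ equals $\hat c$ with a relative error at most $C_02^{-j}$. For large $j$ the transforms of $(1-4C_02^{-j})c(x)\chi(x/2^j)$ are therefore positive and increase with $j$, so these functions serve as the partial sums in Eq. (4). Mixtures of all these examples are allowed too.

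We write $X=\sum_jX_j$, with independent fields $X_j$ having correlation functions $c_j$. The sums over $j\le J$ and $j>J$ are denoted by $X_{\le J}$ and $X_{>J}$. The closed ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. Constants $C$ may depend on fixed auxiliary parameters, but never on $L$ or on the realization of disorder. Constants $\zeta>0$ depend only on $d$, $\gamma$, $f$ and the decomposition (4). Both may change from line to line.

By Eq. (4), the mean square increment of $X_j$ over a distance $r$ is at most $C\min(r^\nu,2^{-\nu j})\le Cr^{\nu/2}2^{-\nu j/2}$. The Dudley and Borell inequalities [10] give, for $r\ge1$,

$$
{\rm Prob}\Big(\sup_{B_r}|X_j|>t\Big)\le Cr^de^{-\zeta2^{\nu j/2}t^2},\qquad
{\rm Prob}\Big(\sup_{B_r}|X_{\le J}|>t\Big)\le Cr^de^{-\zeta t^2}. \tag{5}
$$

Large fluctuations of $X$ are described by the Cameron–Martin space $\mathcal H$, as in the optimal fluctuation method [5] and in the study of holes in Gaussian excursion sets [11]. This space is the completion of the finite sums $g=\sum_i\mu_ic(\cdot-y_i)$ in the norm $\|g\|^2=\sum_{i,j}\mu_i\mu_jc(y_i-y_j)$. Every $g\in\mathcal H$ vanishes at infinity and satisfies $|g(x)|\le\|g\|$. The unit ball $\mathcal H_1$ is uniformly equicontinuous, and it is compact for locally uniform convergence.

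We define the *escape level* of a profile $g$ by

$$
b_r(g)=\inf_\pi\max_{x\in\pi}g(x),\qquad b(g)=\lim_{r\to\infty}b_r(g)\ge0, \tag{6}
$$

where $\pi$ runs over continuous paths from $0$ to $\partial B_r$. The level $b_r$ is nondecreasing in $r$, and $|b_r(g)-b_r(g')|\le\sup|g-g'|$. For $T\le T_b$ we put

$$
\alpha=\inf_{g\in\mathcal H,\ g(0)<0}\ \frac{\|g\|^2+\varkappa_+b(g)^2}{\varkappa_-g(0)^2+\varkappa_+b(g)^2}. \tag{7}
$$

The inequality $\|g\|\ge|g(0)|$ and the choice $g=-c$ show that $1/\varkappa_-\le\alpha\le1$.

The meaning of Eq. (7) is as follows. A trap $X\approx ug$ with large $u$ has concentration about $\exp(-u^2\|g\|^2/2)$. It is entered with probability about $\exp(-u^2\varkappa_+b^2/2)$, and it holds the carrier for a time about $\exp\{u^2[\varkappa_-g(0)^2+\varkappa_+b^2]/2\}$. Sections III–VI prove that this picture gives the correct exponent.

## III. Statistics of the landscape visited by the carrier

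The carrier starts at the origin, and $\tau_L$ is the time at which it first reaches the plane $x_1=L$. We write $\mathsf P_x$ and $\mathsf E_x$ for the probability and mean over paths from $x$ in a fixed landscape. Angular brackets denote the disorder average, and Prob refers to both kinds of randomness.

The carrier does not sample the landscape uniformly, so we first control what it sees. Let $\rho_r(x)$ be the $\mathsf P_0$-probability of ever hitting $B_r(x)$, and introduce the cutoff

$$
w(x)=[1+\omega(x)]^{-d-1},\qquad\omega(x)=\frac{\max(x_1,0)}{L}+\frac{|x|}{L^2},\qquad L\ge1.
$$

It is integrable and satisfies $w(x)\le(1+2|x-y|/L)^{d+1}w(y)$. For a fixed radius $R\ge1$, to be chosen later, define

$$
N=\Big\langle\int w\rho_R\,dx\Big\rangle,\qquad
\langle\Psi\rangle_*=\frac1N\Big\langle\int w(x)\rho_R(x)\Psi_x\,dx\Big\rangle. \tag{8}
$$

Here $\Psi$ is a functional of the fields $X_j$, and $\Psi_x$ is the same functional with the origin moved to $x$. Thus $N$ is the weighted mean volume swept by the carrier, and $\langle\cdot\rangle_*$ is the average over that volume. We denote the corresponding probability by ${\rm Prob}_*$.

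A path that hits $B_r(x)$ at some point also hits $B_1(y)$ for every $y$ within unit distance of that point. Therefore $\rho_r(x)\le C\int_{B_{r+1}(x)}\rho_1\,dy$, and $\langle\int w\rho_r\,dx\rangle\le Cr^{2d+1}N$ for $r\ge1$.

Suppose that $\Psi\ge0$ depends only on $X_0,\dots,X_j$ in $B_r$, and put $r'=R+r+2^j$. The probability $\rho_{r'}(x)$ is determined by the landscape outside $B_{r'}(x)$, so it is independent of $\Psi_x$. Since $\rho_R\le\rho_{r'}$,

$$
\langle\Psi\rangle_*\le C(R+r+2^j)^{2d+1}\langle\Psi\rangle. \tag{9}
$$

If $J$ is large, $|X_{>J}|>t$ requires $|X_j|>2^{-\nu j/8}t$ for some $j>J$. Applying Eqs. (5) and (9) and summing over $j$, we get for $r,t\ge1$

$$
{\rm Prob}_*\Big(\sup_{B_r}|X_{>J}|>t\Big)\le Cr^{3d+1}e^{-\zeta2^{\nu J/4}t^2}. \tag{10}
$$

Applying Eqs. (5) and (9) also to $X_{\le J}$ gives

$$
{\rm Prob}_*\Big(\sup_{B_r}\big(|X|+|X_{\le J}|\big)>t\Big)\le Cr^{3d+1}e^{-\zeta t^2}. \tag{11}
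$$

The prefactors $C$ depend on $R$ and $J$, but $\zeta$ does not. Both bounds also hold for Prob.

Finally, fix $r\ge1$ and $\delta>0$, and let $m_0$ be the median of $\sup_{B_r}|X_{\le J}|$. Borell's isoperimetric inequality [10] states that, except with probability $e^{-t^2/2}$, the field $X_{\le J}$ is within $m_0$ on $B_r$ of $t$ times an element of its Cameron–Martin unit ball. That ball lies in $\mathcal H_1$, because $c-c_{\le J}$ is positive definite. We apply Eq. (9) to the exceptional event and Eq. (10), with $J$ large, to the remainder. For all large $t$ this gives

$$
{\rm Prob}_*\Big(\inf_{g\in\mathcal H_1}\sup_{B_r}|X-tg|>\delta t\Big)\le Ce^{-t^2/2}. \tag{12}
$$

## IV. Volume swept by the carrier

We use the potential theory of reversible diffusions, as is customary in the study of metastability [12]. Put

$$
dm=e^{-V+\gamma x_1}dx,\qquad\mathcal E(\psi)=\int|\nabla\psi|^2dm.
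$$

The form $\mathcal E$ on $L^2(m)$ defines the process (1) even if $V$ is only continuous. Its Green function $G(x,y)$ is symmetric, and $G(x,y)\,dm(y)$ is the mean time spent in $dy$ by a carrier started at $x$. The capacity ${\rm cap}(B)$ of a ball is the infimum of $\mathcal E(\psi)$ over compactly supported $\psi$ equal to 1 on $B$.

We need three standard facts [13]. The first two are

$$
\mathsf P_x(\text{hit }B)\le{\rm cap}(B)\sup_{y\in B}G(x,y),\qquad
\int_{\{a<G<a'\}}|\nabla G(\cdot,y)|^2dm\le a'-a. \tag{13}
$$

The third is Moser's bound. If $|V|\le M$ in $B_{2r}(x)$ and $y$ lies outside this ball, then

$$
\sup_{B_r(x)}G(\cdot,y)\le Ce^{p_dM}\Big(\int_{B_{2r}(x)}G(z,y)^{1/2}dz\Big)^2. \tag{14}
$$

Here and below $p_d$ denotes a number depending only on $d$; it arises because the constant in Moser's iteration is polynomial in the ellipticity ratio. Estimates of $G$ are made first with absorption on a distant sphere, and they pass to the limit of infinite radius.

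We begin with a bound for $G$ that is insensitive to individual wells and barriers. Take $\ell\ge10$ and an integer $K$, and set $R=(2K+1)\ell$. For $i=1,\dots,K$ consider the spheres and half-lines

$$
\Sigma_i=\{|y|=(K+i)\ell\},\qquad\Gamma_i=\{i\ell e_2+se_1:s\ge0\}.
$$

Every half-line crosses every sphere, and the spheres are connected. This construction requires $d\ge2$. Denoting the neighborhood of radius 2 by a prime, put

$$
M=\max\Big\{\min_i\sup_{\Sigma_i'}|V|,\ \ \min_i\sup_{y\in\Gamma_i'}\big(|V(y)|-\gamma y_1/2\big)\Big\}.
$$

Since $|V|\le C(1+X^2)$, the event $M>t$ with large $t$ implies one of three events:

1. $|V(y)|>\gamma|y|/4$ at some point with $|y|>t^2$.
2. $|X_{>J}|>\zeta\sqrt t$ somewhere in $B_{t^2}$.
3. Every $\Sigma_i'$, or every $\Gamma_i'$, contains a point of $B_{t^2}$ where $|X_{\le J}|>\zeta\sqrt t$.

Under ${\rm Prob}_*$, Eq. (11) bounds the probability of the first event by $Ce^{-\zeta t^2}$. Equation (10) bounds the second by $Ct^C\exp(-\zeta2^{\nu J/4}t)$. If $\ell>2^J+4$, the $K$ conditions in either alternative of the third event are independent under Prob, so Eqs. (5) and (9) bound it by $Ct^Ce^{-\zeta Kt}$. Thus, for any prescribed $p_0$, we can choose $J$, $\ell$ and $K$ so that

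$$
\langle e^{p_0M}\rangle_*\le C,\qquad\langle e^{p_0M}\rangle\le C. \tag{15}
$$

Let $z$ lie on the minimizing sphere. Follow a path $\pi(s)$, parametrized by length, from $z$ along a shortest arc of that sphere to the minimizing half-line, and then to infinity. For compactly supported $\psi$ and $y\in B_2$, the Cauchy–Schwarz inequality gives

$$
\psi(z+y)^2\le\int_{\pi+y}e^{V-\gamma x_1}ds\int_{\pi+y}e^{-V+\gamma x_1}|\nabla\psi|^2ds.
$$

The first factor is at most $Ce^M$. Integration over $y$ yields $\int_{B_2(z)}\psi^2\le Ce^M\mathcal E(\psi)$.

Now take $\psi=\min(G,t)$, with the pole of $G$ in $B_1$. By Eq. (13), $\mathcal E(\psi)\le t$, so the part of $B_2(z)$ where $G>t$ has volume at most $Ce^M/t$. Hence $\int_{B_2(z)}G^{1/2}\le Ce^{M/2}$, and Eq. (14) bounds $G$ on the sphere by $Ce^{p_dM}$. A carrier coming from outside must cross this sphere to reach $B_1$. After a translation, the Markov property gives

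$$
G(z,y)\le Ce^{-\gamma x_1}e^{p_dM_x}\,\mathsf P_z\big(\text{hit }B_R(x)\big),\qquad y\in B_1(x),\quad|z-x|\ge R. \tag{16}
$$

In particular, the motion is transient. From now on we take $p_0\ge2p_d$.

Next we show that $N$ grows at most linearly with $L$. Let $G_0=1+\sup_{|y|\ge R}G(0,y)$, which has a finite mean by Eqs. (15) and (16). Put

$$
\tilde G(x)=\min[G(0,x),G_0],\qquad\phi=e^{\gamma x_1}\tilde G,\qquad\Phi=\Big\langle\int w\phi\,dx\Big\rangle.
$$

The same two equations show that $\Phi$ is finite. Call $x$ *regular* if $|V|\le A$ in $B_{2R}(x)$. By Eq. (11), the ${\rm Prob}_*$-probability of being irregular tends to zero as $A\to\infty$, uniformly in $L$.

At regular points with $|x|\ge3R$, Eqs. (13) and (14) give $\rho_R(x)\le C_A\int_{B_{2R}(x)}\phi$. Choose $A$ so that the irregular points contribute at most $N/2$ to $N$. Then

$$
N\le C(1+\Phi). \tag{17}
$$

With Eq. (17) established, we let $A$ vary again. Equations (15)–(17) and the Cauchy–Schwarz inequality show that irregular points contribute at most $C+\epsilon_A(1+\Phi)$ to $\Phi$, where $\epsilon_A\to0$ as $A\to\infty$.

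To treat the regular points, divide space into the regions $i-1\le\omega<i$, $i=1,2,\dots$ Put $a_i=e^{-2\gamma iL}$ and $\psi_i=\max(\tilde G,a_i)^{1/2}$. The second relation in Eq. (13) implies

$$
\mathcal E(\psi_i)\le\tfrac14\ln(G_0/a_i)=\tfrac14(\ln G_0+2\gamma iL).
$$

For almost every $x$ in region $i$,

$$
\tilde G(x)^{1/2}\le\tilde G(x+e_1)^{1/2}+a_i^{1/2}+\int_0^1|\nabla\psi_i(x+se_1)|\,ds. \tag{18}
$$

We square each term on the right, integrate it over the regular points with the weight $we^{\gamma x_1}$, and average over disorder. The first term gives at most $e^{-\gamma}(1+2/L)^{d+1}\Phi$, which is below $e^{-\gamma/2}\Phi$ for large $L$. The second gives at most $C\sum_i(iL^2)^de^{-\gamma iL}\le C$. The third gives at most $C_A\sum_ii^{-d-1}\langle\mathcal E(\psi_i)\rangle\le C_AL$. By the triangle inequality,

$$
\sqrt\Phi\le\sqrt{C+\epsilon_A(1+\Phi)}+e^{-\gamma/4}\sqrt\Phi+C_A\sqrt L.
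$$

For large $A$ the terms containing $\Phi$ are absorbed on the left. Hence, for large $L$,

$$
N\le CL. \tag{19}
$$

Let $D_L=\{x_1\le L,\ |x|\le L^2\}$, where $w\ge3^{-d-1}$. A path that reaches $|x|=L^2$ before $x_1=L$ sweeps a weighted volume of at least $L^2/C$. Therefore

$$
{\rm Prob}(\text{the carrier leaves }D_L\text{ before }\tau_L)\le C/L. \tag{20}
$$

It follows also that all transit times are finite with probability one.

## V. Time spent in deep traps

Take $\theta=1$ if $T>T_b$, and any $0<\theta<\alpha$ if $T\le T_b$. Let $S_x$ be the total time spent in a small ball $B_\eta(x)$, $\eta\le1/2$. Hölder's inequality and Eqs. (13) and (16) give, for $|x|\ge R$,

$$
\mathsf E_0S_x^\theta\le\mathsf P_0(S_x>0)^{1-\theta}(\mathsf E_0S_x)^\theta\le C\rho_R(x)e^{p_dM_x}W_x,\qquad
W={\rm cap}(B_\eta)^{1-\theta}m(B_\eta)^\theta. \tag{21}
$$

The tail of $W$ is governed by the functional

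$$
\Xi_r(g)=-\theta F(g(0))-(1-\theta)F(b_r(g)).
$$

If $T>T_b$, then $\Xi_r\le\varkappa_-<1$ on $\mathcal H_1$. If $T\le T_b$, then $\Xi_r(g)$ decreases to a limit as $r\to\infty$. The limit is nonpositive for $g(0)\ge0$. For $g(0)<0$, Eq. (7) bounds it by

$$
\frac\theta\alpha\left[\alpha\varkappa_-g(0)^2-(1-\alpha)\varkappa_+b(g)^2\right]\le\frac\theta\alpha\|g\|^2.
$$

The sets $\{g\in\mathcal H_1:\Xi_r(g)\ge1\}$ are compact and nested, and their intersection is empty. So in both cases we can fix $r\ge1$ with $\max_{\mathcal H_1}\Xi_r<1$.

Given a small $\delta$, choose $\eta$ so that every $g\in\mathcal H_1$ varies by at most $\delta$ over a distance $2\eta$. Suppose that $|X-tg|\le\delta t$ on $B_{r+1}$ for some $g\in\mathcal H_1$. Then $X\ge t[g(0)-2\delta]$ on $B_\eta$, which bounds $m(B_\eta)$.

To bound the capacity, let $\Omega$ be the component of $\{g<b_r(g)\}$ containing the origin, or $\Omega=\{0\}$ if $g(0)=b_r(g)$. By Eq. (6), $\Omega\subset B_r$ and $g=b_r(g)$ on $\partial\Omega$. Use a test function that equals 1 within distance $\eta$ of $\Omega$ and falls linearly to 0 at distance $2\eta$. Wherever its gradient is nonzero, $X\ge t[b_r(g)-2\delta]$. With Eq. (3), the two bounds give

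$$
\ln W\le\tfrac12t^2\left[\Xi_r(g)+O(\delta)\right]+C,
$$

where the constant in $O(\delta)$ depends only on $\varkappa_\pm$.

Fix $\delta$ so that the bracket is at most some $\vartheta\in(0,1)$. By Eq. (12), ${\rm Prob}_*(W>Ce^{\vartheta t^2/2})\le Ce^{-t^2/2}$. Thus $\langle W^p\rangle_*\le C$ for a fixed $p$ with $1<p<1/\vartheta$. This $p$ does not depend on $R$. We may therefore choose the construction of Sec. IV so that Eq. (15) also holds with $p_0\ge p_dp/(p-1)$. Hölder's inequality then gives $\langle e^{p_dM}W\rangle_*\le C$.

Let $\tau'$ be the total time spent in $D_L\setminus B_{R+1}$. Cover this set by balls $B_\eta(x)$ centered on a cubic lattice of spacing $\eta/\sqrt d$, and use $(\sum S_x)^\theta\le\sum S_x^\theta$. Averaging over shifts of the lattice turns the sum into an integral. By Eqs. (19) and (21),

$$
\langle\mathsf E_0\tau'^{\,\theta}\rangle\le CN\langle e^{p_dM}W\rangle_*\le CL.
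$$

The total time spent in $B_{R+1}$ is finite and does not depend on $L$. Using Eq. (20) and Markov's inequality, we obtain

$$
\lim_{\Lambda\to\infty}\limsup_{L\to\infty}{\rm Prob}\big(\tau_L>\Lambda L^{1/\theta}\big)=0. \tag{22}
$$

## VI. Capture by deep traps and the transition temperature

For the opposite bound we show that the carrier is captured often enough. Let $T\le T_b$ and $\theta>\alpha$. Choose a profile for which the ratio in Eq. (7) is below $\theta$. Approximate it by a finite sum $\sum_i\mu_ic(\cdot-y_i)$, and replace $c$ by $c_{\le J}$ with $J$ large. Both approximations are uniform in space, so they change the escape level only slightly. After rescaling the $\mu_i$ we have

$$
h=\sum_i\mu_ic_{\le J}(\cdot-y_i),\qquad\xi_z=\sum_i\mu_iX_{\le J}(z+y_i),\qquad\langle\xi_z^2\rangle=1,
$$

with $h(0)<0$ and

$$
1+\varkappa_+b^2<\theta\left[\varkappa_-h(0)^2+\varkappa_+b^2\right],\qquad b=b(h). \tag{23}
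$$

The profile $h$ vanishes outside $B_r$, where now $r=\max|y_i|+2^J$. Tile space by cubes $Q_z$ of side $\ell'=2r+10$ centered at $z\in\ell'\mathbb Z^d$. Let $Q_z^+$ be the concentric cube of side $\ell'+2$. The variables $\xi_z$ are independent, and $\langle\xi_zX(x)\rangle=h(x-z)$. Hence

$$
X=X^\perp+\sum_z\xi_zh(\cdot-z),
$$

where the background $X^\perp$ is independent of all $\xi_z$. Only one term of the sum is nonzero in $Q_z^+$. Call the cube *quiet* if $|X^\perp|\le A$ in $Q_z^+$.

Consider a quiet cube and move its center to the origin. Let $S$ be the time spent in $B_\eta$ before leaving $Q^+$, and put $\psi(x)=1-\mathsf E_xe^{-\lambda S}$. The Markov property gives

$$
\psi(x)=\lambda\int_{B_\eta}G_{Q^+}(x,y)[1-\psi(y)]\,dm(y),
$$

where $G_{Q^+}$ is the Green function with absorption on $\partial Q^+$.

The domain $Q^+\setminus B_r$ is connected because $d\ge2$, and $|V|\le C_A$ in it for any $\xi$. By the comparison and Harnack theorems for uniformly elliptic operators [13], its Green function is at least $1/C_A$ for $x\in\partial Q$ and $|y|=r+1$. The same bound holds for the larger function $G_{Q^+}$, and the minimum principle extends it to all $y\in B_{r+1}$. Thus $\psi\ge\mathcal J/C_A$ on $\partial Q$, where

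$$
\mathcal J=\lambda\int_{B_\eta}(1-\psi)\,dm=\mathcal E(\psi)+\lambda\int_{B_\eta}(1-\psi)^2dm.
$$

The second equality follows from $\mathcal E(\psi)=\lambda\int_{B_\eta}\psi(1-\psi)\,dm$.

Choose a polygonal path on which $h\le b+\delta$, leading from the origin to a point at distance greater than 1 from $Q^+$. Take $\eta\le1$ so small that $h$ varies by at most $\delta$ over a distance $\eta$. Let $V_0$ be the maximum of $V$ on $B_\eta$, and $V_1$ its maximum on the part of $Q^+$ within distance $\eta$ of the path.

Extend $\psi$ by zero and move $B_\eta$ along the path, as in Sec. IV. This gives $\int_{B_\eta}\psi^2dx\le Ce^{V_1}\mathcal E(\psi)$. Integrating $1\le2\psi^2+2(1-\psi)^2$ over $B_\eta$, we find $1\le C(e^{V_1}+e^{V_0}/\lambda)\mathcal J$. Therefore

$$
\psi(x)\ge C_A^{-1}\min\big(e^{-V_1},\lambda e^{-V_0}\big),\qquad x\in\partial Q. \tag{24}
$$

For small $\lambda$, define $u$ by $\lambda=\exp\{-u^2[\varkappa_-h(0)^2+\varkappa_+b^2]/2\}$. If $u\le\xi\le u+1$, Eq. (3) gives

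$$
V_1\le\tfrac12u^2[\varkappa_+b^2+O(\delta)],\qquad V_0\le\tfrac12u^2[-\varkappa_-h(0)^2+O(\delta)].
$$

So the average of $\psi(x)$ over $\xi$ is at least $\exp\{-u^2[1+\varkappa_+b^2+O(\delta)]/2\}$. By Eq. (23), if $\delta$ and then $\lambda$ are small enough, this average is at least $\Pi=\lambda^\theta$.

At any temperature we may instead keep only the event $|\xi|\le1$, with any normalized $h$. Equation (24) then gives the lower bound $\Pi=\lambda/C_A$ for $\lambda\le1$.

It remains to add up the delays. Let $t_i$ be the first passage time to the plane $x_1=(2i-\frac12)\ell'$, and put $I=\lfloor L/2\ell'\rfloor-1$, so that $t_{I+1}\le\tau_L$. At time $t_i$ the carrier is on the rear face of a cube $Q_z$ with $z_1=2i\ell'$; ties are broken by a fixed rule. It leaves $Q_z^+$ before $t_{i+1}$.

Condition on $X^\perp$, on the variables $\xi$ of all earlier layers, and on the path up to $t_i$. The variable $\xi_z$ is still standard normal, because the path has not reached the support of any profile in its layer. If the cube is quiet, the conditional mean of $e^{-\lambda(t_{i+1}-t_i)}$ is therefore at most $1-\Pi\le e^{-\Pi}$. Consequently $\exp(-\lambda\tau_L+\Pi I_q)$ has mean at most 1, where $I_q$ is the number of quiet cubes among the $I$ selected ones.

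In a cube that is not quiet, $|X|+|X_{\le J}|$ exceeds $A/C$ somewhere in $Q_z^+$. The unit balls about the entry points are disjoint and belong to the swept volume. On the event that the carrier stays in $D_L$ until $\tau_L$, Eqs. (11) and (19) thus bound the mean of $I-I_q$ by $CLe^{-A^2/C}$, with $C$ independent of $A$. Separating the cases $I_q\ge I/2$ and $I_q<I/2$, and using Eq. (20), we get

$$
{\rm Prob}(\tau_L\le1/\lambda)\le e^{1-\Pi I/2}+Ce^{-A^2/C}+C/L. \tag{25}
$$

For $T>T_b$ take $\lambda=\Lambda/L$ and $\Pi=\lambda/C_A$, and let $L$, $\Lambda$ and $A$ tend to infinity in this order. For $T\le T_b$ take $\Pi=\lambda^\theta=(\ln L)/L$, and let $L$ and then $A$ tend to infinity. In the latter case $\theta$ may be arbitrarily close to $\alpha$, both here and in Eq. (22).

We arrive at the main result. **For $d\ge2$, any $\gamma>0$, and any landscape satisfying Eqs. (3) and (4),**

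$$
\lim_{\Lambda\to\infty}\liminf_{L\to\infty}{\rm Prob}\Big(\frac1\Lambda\le\frac{L}{\tau_L}\le\Lambda\Big)=1\qquad\text{for }T>T_b, \tag{26}
$$

$$
\frac{\ln\tau_L}{\ln L}\to\frac1\alpha\quad\text{in probability}\qquad\text{for }T\le T_b. \tag{27}
$$

For $T<T_b$ the choice $g=-c$ in Eq. (7) gives $\alpha<1$, so the velocity $L/\tau_L=L^{1-1/\alpha+o(1)}$ tends to zero. Hence $kT_c=U_-$. In contrast to Eq. (2), neither $c_{\min}$ nor $U_+$ enters.

## VII. Temperature dependence of the dispersion parameter

Equation (7) can be bounded on both sides in terms of the single number

$$
q=b(-c),\qquad0\le q<1.
$$

It is the strongest negative correlation that a path from the origin to large distances cannot avoid. For isotropic correlation $q=|c_{\min}|$. If $c\ge0$ along even one path to infinity, then $q=0$.

Normalize $g(0)=-1$ and suppose that $b=b(g)<q$. For any $\epsilon>0$, a path that reaches far enough with $g\le b+\epsilon$ contains a point $y$ with $c(y)\le-q+\epsilon$. Projecting $g$ onto the span of $c(\cdot)$ and $c(\cdot-y)$ gives

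$$
\|g\|^2\ge1+\frac{[g(y)+c(y)]^2}{1-c(y)^2}.
$$

Letting $\epsilon\to0$, we find $\|g\|^2\ge1+(q-b)^2/(1-q^2)$. For $b\ge q$ we use $\|g\|\ge1$ and the fact that $(1+\varkappa_+b^2)/(\varkappa_-+\varkappa_+b^2)$ is nondecreasing in $b$. Thus

$$
\alpha\ge\alpha_0=\min_{0\le b\le q}\frac{1+(q-b)^2/(1-q^2)+\varkappa_+b^2}{\varkappa_-+\varkappa_+b^2}.
$$

With $s=(1-\alpha_0)\varkappa_+$, the minimum is attained at $b_0=q/[1+s(1-q^2)]$. So $\alpha_0$ is the unique root in $(0,1]$ of

$$
\alpha_0\varkappa_-=\frac{1+(1-\alpha_0)\varkappa_+}{1+(1-q^2)(1-\alpha_0)\varkappa_+}. \tag{28}
$$

Together with the trial profile $g=-c$, this gives

$$
\frac T{T_b}\le\alpha_0\le\alpha\le\frac{kT+q^2U_+}{U_-+q^2U_+}. \tag{29}
$$

For $T<T_b$ and $qU_+>0$, the right side of Eq. (28) exceeds 1. Hence **below the transition, $\alpha=T/T_b$ holds if and only if $qU_+=0$; otherwise $\alpha>T/T_b$.**

The bound $\alpha_0$ and the upper bound in Eq. (29) agree to first order near the transition, so

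$$
1-\alpha=\frac{1-T/T_b}{1+q^2U_+/U_-}+O\big((T_b-T)^2\big). \tag{30}
$$

As $T\to0$ with $U_+>0$, Eq. (28) gives $\alpha_0T_b/T\to1/(1-q^2)$. Since $\alpha=1$ at $T_b$, the dispersion parameter is not proportional to temperature when $qU_+>0$. An isotropic three-dimensional correlation function is a mixture of functions $\sin(|\mathbf k|r)/|\mathbf k|r$, so $q<0.22$. For the symmetric DOS the slope in Eq. (30) then changes by less than 5%, and the change grows with $U_+/U_-$.

Equation (28) can be exact. Let $c$ be isotropic, with its minimum $-q<0$ at the distance $r_0$. Take $|y|=r_0$ and

$$
g(x)=-c(x)-\frac{qs}{1+s(1-q^2)}\,[c(x-y)+qc(x)].
$$

This is a well whose surrounding barrier has one pass, at $y$. It has $g(0)=-1$, $g(y)=b_0$ and $\|g\|^2=1+(q-b_0)^2/(1-q^2)$. Along the ray through $y$ it stays at or below $b_0$ provided that

$$
(1+s)[c(r)+q]\ge qs\,[1-c(|r-r_0|)]\qquad\text{for all }r\ge0. \tag{31}
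$$

In that case $b(g)\le b_0$, and so $\alpha=\alpha_0$.

If $c$ is twice continuously differentiable, its minimum is unique and $c''(r_0)>0$, then the ratio of the two square brackets in Eq. (31) has a positive lower bound. The condition therefore holds for all small $s$, and Eq. (28) is exact in a whole interval of temperatures below $T_b$. An example is the bi-exponential function of Sec. II with each $e^{-t}$ replaced by $(1+t)e^{-t}$. It satisfies Eq. (4) by the same Fourier argument.

## VIII. Conclusion

In two and more dimensions, transport in the correlated exponential landscape becomes dispersive exactly when the equilibrium density of occupied states ceases to exist. For the class of correlations (4), this proves the conjecture of Ref. [4] that the shift of the transition temperature is a one-dimensional effect.

Negative correlation still affects the transport below the transition. It surrounds the deepest wells with barriers, so that a passing carrier seldom enters them. The dispersion parameter is then larger than $T/T_b$. It is independent of the field strength and is given by Eq. (7), or in closed form by Eq. (28) when condition (31) holds. Thus the same correlation that widens the dispersive regime in a chain weakens the thickness dependence of the velocity in a film or a bulk sample.

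Above $T_b$ we have shown that the velocity stays away from zero and infinity, but we have not proved that it converges or found its field dependence. Below $T_b$ we have found the exponent of the transit time, but not the shape of the current transient. Real analytic correlation functions such as $(1+x^2)^{-n/2}$ are not covered by Eq. (4), although functions with the same power law tails are.
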